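\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\germ}{\mathscr{O}_0^u}
\newcommand{\mgerm}{\mathscr{M}_0^u}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vol}{\operatorname{vol}}

\title{Compact and Schatten class realizations of\\ non-commutative meromorphic functions}
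\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A realization $(A,b,c)$, in which $A$ is a $d$-tuple of Hilbert space operators, generates the free power series with coefficients $b^*A^\om c$. Augat, Martin and Shamovich proved that such a series is entire if and only if $A$ can be chosen compact and quasinilpotent and, when $d=1$, that it is meromorphic if and only if $A$ can be chosen compact.

We prove, for every $d$, that a series has a compact realization if and only if it is meromorphic on every row-ball. More generally, its radius of meromorphy is the reciprocal of the least essential norm of a realization. The series is a rational expression in entire functions if and only if its matrix denominators on these balls can be chosen of bounded size, and if and only if it is realized by a finite-rank perturbation of a compact quasinilpotent tuple. The theorem on entire functions is the case of size zero. For $d\geq2$ the sizes can be unbounded, so the non-commutative Poincar\'e problem has a negative answer. We also determine exactly which growth rates of an entire function permit, and which guarantee, a realization in a Schatten $p$-class.
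\end{abstract}

\section{Introduction}

A formal power series $f=\sum_\om\hat f_\om z^\om$ in non-commuting (NC) variables $z_1,\dots,z_d$ has the \emph{realization} $(A,b,c)$, written $f\sim(A,b,c)$, if $\hat f_\om=b^*A^\om c$ for every word $\om$. Here $A=(A_j)_{j=1}^d$ consists of bounded operators on a separable Hilbert space $\cH$, and $b,c\in\cH$. By the Kleene--Sch\"utzenberger theorem, finite-dimensional realizations generate exactly the rational series \cite{BR}. Arbitrary realizations generate the ring $\germ$ of series with positive radius of convergence. Klep, Vinnikov and Vol\v{c}i\v{c} showed that this ring has a universal skew field of fractions, $\mgerm$ \cite{KVV}.

Augat, Martin and Shamovich studied the classes between these two extremes in \cite{AMS1}. Their main theorem says that $f$ is entire precisely when it has a compact, jointly quasinilpotent realization \cite[Theorem 4.5]{AMS1}. For $d=1$ they also proved that compact realizations generate exactly the meromorphic functions that are analytic at $0$ \cite[Theorems 5.1 and 5.3]{AMS1}. For $d\geq2$ they took this as a definition: the global meromorphic NC functions are the elements of the skew field $\sM_0^\sC$ generated by the series with compact realizations. They asked for a local description of these functions \cite[Remark 6.9]{AMS1}. At the end of that paper they also asked how Schatten class realizations are related to order of growth.

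In \cite{AMS2} the same authors proved that the ring $\sO_d(r)$ of series with radius of convergence at least $r\in(0,\infty]$ has a universal skew field of fractions $\sM_d(r)\subseteq\mgerm$. Its elements are the meromorphic NC functions on the row-ball of radius $r$. This gives a second candidate for the field of global meromorphic functions, $\sM_d:=\sM_d(\infty)$. The \emph{NC Poincar\'e problem} posed in \cite{AMS2} asks whether $\sM_d=\sM_0^\sC$. The realization theorem itself has been extended to matrix centres by Karoobi, Martin and Tornes \cite{KMT}, and to finite radii by Augat, Martin, Shamovich and Tornes, who realize each $f\in\sO_d(r)$ with joint spectral radius at most $1/r$ \cite[Section 3]{AMST}. Both of these existence theorems assume analyticity on the ball in question. The present paper treats functions with singularities and answers the three questions above.

\subsection{Outline}

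Section \ref{sec:back} fixes notation. Section \ref{sec:denom} shows how to put a meromorphic function on a ball in lowest terms. In Section \ref{sec:compact} we use this to extend the meromorphic theorem of \cite{AMS1} to all $d$ and all radii.

\begin{thm*}[Theorems \ref{thm:ess} and \ref{thm:field}]
Let $f\in\germ$ and $0<R\leq\infty$. Then $f$ has a realization of essential norm at most $1/R$ if and only if $f\in\sM_d(r)$ for all $r<R$. In particular, $f$ has a compact realization if and only if it is meromorphic on every row-ball. Moreover,
\[ \sM_0^\sC=\bigcap_{0<r<\infty}\sM_d(r). \]
\end{thm*}

Every $f\in\sM_d(r)$ can be written as $\vp+hQ^{-1}g$, where $Q$ is a square matrix, $h$ a row, $g$ a column and $\vp$ a scalar over $\sO_d(r)$. Let $\mu_r(f)$ be the least possible size of $Q$, with $\mu_r(f)=\infty$ if $f\notin\sM_d(r)$, and put $\mu(f):=\sup_{r<\infty}\mu_r(f)$. Thus $\mu(f)=0$ means that $f$ is entire. In Section \ref{sec:poincare} we prove:

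\begin{thm*}[Theorem \ref{thm:poincare} and Example \ref{eg:poincare}]
For $f\in\germ$ the following are equivalent: $f\in\sM_d$; $\mu(f)<\infty$; $f\sim(N+F,b,c)$ with $N$ compact and quasinilpotent and $F$ of finite rank. The least possible rank of $F$ lies between $\mu(f)$ and $2\mu(f)$. For $d\geq2$ there is a series outside $\sM_d$ with a realization lying in every Schatten class. Hence $\sM_d\subsetneq\sM_0^\sC$.
\end{thm*}

The main theorem of \cite{AMS1} is the case $\mu(f)=0$. We do not know whether the factor $2$ is needed. Section \ref{sec:schatten} sharpens that theorem in a second direction, replacing compactness by membership in the Schatten class $\sT_p$. Write $a_m(f):=(\sum_{|\om|=m}|\hat f_\om|^2)^{1/2}$.

\begin{thm*}[Theorem \ref{thm:schatten}]
Let $0<p<\infty$. For an entire NC function $f$ to have a quasinilpotent realization in $\sT_p$, the first of the conditions
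\[ \sum_{n\geq1}\sup_{m\geq n}a_m(f)^{p/m}<\infty,\qquad\qquad \sum_{n\geq1}\sup_{m\geq n}d^{m/4}a_m(f)^{p/m}<\infty \]
is necessary and the second is sufficient. Each is the best possible condition of its kind on the sequence $(a_m(f))$.
\end{thm*}

It follows that such functions have order at most $p$, uniformly over all matrix sizes, as was asked in \cite{AMS1}. For $d=1$ the two conditions coincide, and Corollary \ref{cor:onevar} identifies the field generated by $\sT_p$-realizations. It is strictly smaller than the field suggested in \cite{AMS1}. For $d\geq2$ the theorem shows that growth alone cannot decide whether a $\sT_p$-realization exists, and we give no criterion for individual functions lying between the two conditions.

\section{Background}\label{sec:back}

\subsection{Spaces of free power series}

The radius of convergence of $f$ is $(\limsup a_m(f)^{1/m})^{-1}$ \cite{Pop06}. We call $f$ \emph{entire} if it belongs to $\sO_d:=\sO_d(\infty)$. For $0<r<\infty$, let $\sA_r$ and $\bH_r$ be the spaces of series for which the norms
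\[ |f|_r:=\sum_m a_m(f)r^m\qquad\text{and}\qquad\|f\|_r:=\Big(\sum_m a_m(f)^2r^{2m}\Big)^{1/2} \]
are finite. If $g$ is homogeneous of degree $m$, then $\|gf\|_r=\|fg\|_r=r^ma_m(g)\|f\|_r$. Hence $\sA_r$ is a Banach algebra, and it acts boundedly on both sides of the Hilbert space $\bH_r$. For $\rho<r$,
\[ \sA_r\subseteq\bH_r\subseteq\sO_d(r)\subseteq\sA_\rho. \]
The inclusion $\bH_r\to\sA_\rho$ is bounded and the inclusion $\bH_r\to\bH_\rho$ is compact. A square matrix over $\germ$ is invertible over $\germ$ exactly when its constant term is invertible.

A point of \emph{level} $n$ is a $d$-tuple $X$ of $n\times n$ matrices, with the row norm $\|X\|=\|\sum X_jX_j^*\|^{1/2}$. If $\|X\|\leq r$ and $f\in\sA_r$, then $f(X)$ converges and $\|f(X)\|\leq|f|_r$.

The backward shifts are defined by $f=f(0)+\sum_j(R_j^*f)z_j=f(0)+\sum_jz_jL_j^*f$. They preserve all of the spaces above, the column $R^*=(R_j^*)_j$ has norm $1/r$ on $\bH_r$, and
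\begin{equation}\label{eq:leibniz}
R_j^*(fg)=f\,R_j^*g+(R_j^*f)\,g(0).
\end{equation}
Reversal of words is an anti-automorphism that preserves every $a_m$. Each statement below about columns and right modules therefore has a mirror image about rows and left modules.

\subsection{Realizations}

We regard $A$ as a column $\cH\to\cH^d$. Its norm, rank, singular values $s_j(A)$ and essential norm $\|A\|_e$ are those of this column, and $A\in\sT_p$ means that $\sum s_j(A)^p<\infty$. The tuple is \emph{quasinilpotent} if $\max_{|\om|=m}\|A^\om\|^{1/m}\to0$. If $f\sim(A,b,c)$, then $f\in\sO_d(1/\|A\|)$, and $f$ is entire when $A$ is quasinilpotent. The value of the realization at $X$ is
\[ (I\otimes b^*)L_A(X)^{-1}(I\otimes c),\qquad L_A(X):=I-X\otimes A,\quad X\otimes A:=\sum_jX_j\otimes A_j, \]
and $\|X\otimes A\|\leq\|X\|\|A\|$.

A realization is \emph{minimal} if the vectors $A^\om c$, and likewise the vectors $(A^\om)^*b$, span dense subspaces. Every realization has a compression that is a minimal realization of the same series \cite[Section 3.2]{AMS1}. Compression increases neither the singular values nor the essential norm.

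Our realizations will mostly arise as follows. Let $\pi$ be a linear map from $\cH$ to power series such that $\pi A_j=R_j^*\pi$ and $(\pi x)(0)=b^*x$. Then $\pi c\sim(A,b,c)$ for every $c\in\cH$.

\subsection{Skew fields and systems}

A $k\times k$ matrix over $\germ$ is \emph{full} if it is not the product of a $k\times(k-1)$ and a $(k-1)\times k$ matrix over $\germ$. We use the following facts from \cite[Section 5]{KVV}; see also \cite[Section 5]{AMS2}.
\begin{itemize}
\item A square matrix $Q$ over $\germ$ is invertible over $\mgerm$ if and only if it is full, and if and only if $\det Q(X)$ does not vanish identically near $0$ on some level.
\item Two rational expressions in germs define the same element of $\mgerm$ if and only if their values agree at all points near $0$ where both are defined.
\end{itemize}
We take $\sM_d(r)$, $\sM_0^\sC$ and $\sM_0^{\sT_p}$ to be the skew subfields of $\mgerm$ generated by $\sO_d(r)$, by the series with compact realizations, and by those with realizations in $\sT_p$, respectively. By \cite[Section 6]{AMS1} and \cite[Section 5]{AMS2}, these are the universal skew fields considered in those papers.

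\begin{defn}
A \emph{system} of size $k\geq0$ over a subring $\sA\subseteq\germ$ is a matrix
\[ S=\begin{pmatrix}Q&g\\-h&\vp\end{pmatrix}\in\sA^{(k+1)\times(k+1)},\qquad\text{also written }(Q,g,h,\vp), \]
whose $k\times k$ block $Q$ is full. It is a system \emph{for} $f:=\vp+hQ^{-1}g$. It is \emph{regular} if $Q(0)$ is invertible.
\end{defn}

The elements with a system over $\sA$ are closed under sums and products. They are also closed under inversion of non-zero elements, because $f^{-1}$ is the lower right entry of $S^{-1}$. They therefore form the skew field generated by $\sA$. A system can be enlarged by replacing $Q$ with $Q\oplus I$ and padding $g$ and $h$ with zeros.

Two formulas connect systems with realizations. First, take a regular system and put $y:=hQ^{-1}$. For a column $v$ and a scalar series $\psi$, set $\pi(v,\psi):=yv+\psi$ and $v^\circ:=Q(0)^{-1}v(0)$. Applying \eqref{eq:leibniz} to $\pi(v,\psi)=y(v-Qv^\circ)+hv^\circ+\psi$ gives
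\begin{equation}\label{eq:D}
R_j^*\pi=\pi D_j,\qquad D_j(v,\psi):=\big(R_j^*v-(R_j^*Q)v^\circ,\ R_j^*\psi+(R_j^*h)v^\circ\big).
\end{equation}
The column $D$ differs from $R^*$ by an operator of rank at most $k$.

Second, suppose that $f\sim(A,b,c)$ and $A_j=K_j+B_jC$, where $C:\cH\to\C^k$. Put $G:=(I-\sum z_jK_j)^{-1}$ and $B:=\sum z_jB_j$. The Woodbury identity gives
\begin{equation}\label{eq:wood}
f=b^*Gc+b^*GB\,(I-CGB)^{-1}CGc.
\end{equation}
This is a regular system of size $k$ over $\sO_d(1/\|K\|)$, and over $\sO_d$ if $K$ is quasinilpotent.

\section{Denominators on a row-ball}\label{sec:denom}

Our basic tool is the NC Beurling theorem of Popescu and Davidson--Pitts \cite{Pop89,DP}. It was first used to factor matrices over $\sO_d(r)$ in \cite{AMS2}.

\begin{lem}\label{lem:beurling}
Let $0<\rho<R$. Let $J\subseteq\sO_d(R)^k$ be a linear space that contains the columns of a full $k\times k$ matrix and satisfies
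\[ J=P\C^k+\sum_jJz_j \]
for some $k\times k$ matrix $P$. Then there is a full $k\times k$ matrix $\Theta$, with columns in $J$, such that $J\subseteq\Theta\sA_\rho^k$ and $(\Theta^{-1}P)(0)$ is invertible.
\end{lem}

\begin{proof}
Fix $r\in(\rho,R)$ and let $\bar J$ be the closure of $J$ in $\bH_r^k$. The right multiplications by the $z_j/r$ are isometries with orthogonal ranges, so $\sum\bar Jz_j$ is closed. The space $P\C^k+\sum\bar Jz_j$ is then closed and lies between $J$ and $\bar J$, so it equals $\bar J$. Hence $W:=\bar J\ominus\sum\bar Jz_j$ is the orthogonal projection of $P\C^k$ onto $W$, and $\ell:=\dim W\leq k$.

Let the columns of $\Theta_0$ be an orthonormal basis of $W$. The Beurling theorem says that $u\mapsto\Theta_0u$ is a unitary from $\bH_r^\ell$ onto $\bar J$. Since $J$ contains the columns of a full matrix, $\ell=k$ and $\Theta_0$ is full. Write $P=\Theta_0P_0$. The columns of $\Theta_0P_0(0)$ are the projections onto $W$ of the columns of $P$, so $P_0(0)$ is invertible.

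Now choose $\Theta$ with columns in $J$ close to those of $\Theta_0$. Then $\Theta=\Theta_0G$ with $G$ close to $I$ in $\bH_r^{k\times k}$, hence also in $\sA_\rho^{k\times k}$. For a close enough choice $G\in\GL_k(\sA_\rho)$, and the lemma follows.
\end{proof}

The next lemma removes an apparent singularity at the origin. It is an analytic relative of Cohn's inertia theorem \cite[Section 2.9]{Cohn}.

\begin{lem}\label{lem:fatou}
If $f\in\germ$ has a system of size $k$ over $\sO_d(R)$ and $\rho<R$, then $f$ has a regular system of size $k$ over $\sA_\rho$.
\end{lem}

\begin{proof}
Fix $r\in(\rho,R)$ and let $(Q,g,h,\vp)$ be the system. The matrix on the left below has Schur complement $0$, so it is not full, and
\[ \begin{pmatrix}Q&g\\h&f-\vp\end{pmatrix}=\begin{pmatrix}P\\p\end{pmatrix}\begin{pmatrix}P'&p'\end{pmatrix} \]
over $\germ$, with $P,P'$ of size $k\times k$. Both are full, since $PP'=Q$.

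Let $\mathcal U:=\{u\in(\germ)^k:Pu\in\sO_d(R)^k\}$ and $J:=P\mathcal U$. Then $J$ contains $g$ and the columns of $Q$. If $u\in\mathcal U$ and $u(0)=0$, then $PR_j^*u=R_j^*(Pu)$, so $R_j^*u\in\mathcal U$. Choose a $k\times k$ matrix $U$ with columns in $\mathcal U$ such that $U(0)\C^k=\{u(0):u\in\mathcal U\}$. It follows that $J=PU\C^k+\sum Jz_j$.

Lemma \ref{lem:beurling} gives $\Theta=PG$, with $G$ over $\germ$, and factorizations $Q=\Theta Q_1$, $g=\Theta g_1$ over $\sA_r$. Then $f=\vp+hQ_1^{-1}g_1$. Cancelling $P$ gives $P'=GQ_1$, and so $h=pGQ_1$.

Now put $J':=(\germ)^{1\times k}Q_1\cap\sO_d(r)^{1\times k}$. We have just seen that $h\in J'$, and the mirror image of the argument above gives $J'=\C^{1\times k}Q_1+\sum z_jJ'$. By the row version of Lemma \ref{lem:beurling}, $Q_1=Q_2\Theta'$ and $h=h_2\Theta'$ over $\sA_\rho$, with $Q_2(0)$ invertible. Thus $f=\vp+h_2Q_2^{-1}g_1$.
\end{proof}

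For $\sA=\sA_r$ or $\sO_d(r)$, let $\sN_f(\sA)$ be the right $\sA$-module generated by $1$, $f$ and all the iterated backward right shifts of $f$. By \eqref{eq:leibniz}, it is invariant under each $R_j^*$.

\begin{defn}
A regular system of size $k$ for $f$ over $\sA_\rho$, with $y=hQ^{-1}$, is \emph{reduced} if for every $\sigma\in(0,\rho]$,
\begin{align}
y\sA_\sigma^k+\sA_\sigma&=\sN_f(\sA_\sigma),\tag{R1}\\
\{v\in\sA_\sigma^k:yv\in\sA_\sigma\}&=Q\sA_\sigma^k.\tag{R2}
\end{align}
\end{defn}

\begin{prop}\label{prop:reduced}
If $f\in\germ$ has a system of size $k$ over $\sO_d(R)$ and $\rho<R$, then $f$ has a reduced system of size $k$ over $\sA_\rho$.
\end{prop}

\begin{proof}
Fix $\rho<r<r'<R$. By Lemma \ref{lem:fatou}, $f$ has a regular system $(Q,g,h,\vp)$ of size $k$ over $\sO_d(r')$. Put $y=hQ^{-1}$.

Let $J'$ be the set of rows $u\in\sO_d(r')^{1\times k}$ such that $uQ^{-1}v\in\sA_\sigma$ whenever $\sigma\leq\rho$, $v\in\sA_\sigma^k$ and $yv\in\sA_\sigma$. It contains $h$ and the rows of $Q$, and $z_jJ'\subseteq J'$. If $u\in J'$ and $u(0)=0$, then $(L_j^*u)Q^{-1}v=L_j^*(uQ^{-1}v)$, so $L_j^*u\in J'$. As $Q(0)$ is invertible, $J'=\C^{1\times k}Q+\sum z_jJ'$.

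The row version of Lemma \ref{lem:beurling} gives $Q=Q_1\Theta'$ and $h=h_1\Theta'$ over $\sA_r$, where $Q_1(0)$ is invertible and the rows of $\Theta'$ lie in $J'$. Then $y=h_1Q_1^{-1}$. If $v\in\sA_\sigma^k$ and $yv\in\sA_\sigma$, then $Q_1^{-1}v=\Theta'Q^{-1}v\in\sA_\sigma^k$. So $(Q_1,g,h_1,\vp)$ satisfies (R2).

Next let $J:=\{v\in\sO_d(r)^k:yv\in\sN_f(\sO_d(r))\}$. It contains $g$ and the columns of $Q_1$. If $v\in J$ and $v(0)=0$, then $yR_j^*v=R_j^*(yv)$, so $R_j^*v\in J$. Hence $J=Q_1\C^k+\sum Jz_j$. Lemma \ref{lem:beurling} gives $Q_1=\Theta Q_2$ and $g=\Theta g_2$ over $\sA_\rho$, where $Q_2(0)$ is invertible and the columns of $\Theta$ lie in $J$.

The system $(Q_2,g_2,h_1,\vp)$ represents $f$, and $y_2:=h_1Q_2^{-1}=y\Theta$ has its entries in $\sN_f(\sO_d(r))$. This gives one inclusion in (R1). The other holds because the module $y_2\sA_\sigma^k+\sA_\sigma$ contains $1$ and $f$, and is invariant under the $R_j^*$ by \eqref{eq:D}. Finally, if $v\in\sA_\sigma^k$ and $y_2v\in\sA_\sigma$, then $\Theta v\in Q_1\sA_\sigma^k=\Theta Q_2\sA_\sigma^k$. So (R2) still holds.
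\end{proof}

\section{Meromorphic NC functions}\label{sec:compact}

\subsection{Functions analytic at the origin}

Condition (ii) below is an analytic form of the criterion for rationality by finitely generated stable submodules \cite[Chapter 1]{BR}.

\begin{thm}\label{thm:ess}
Let $f\in\germ$ and $0<R\leq\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f\in\sM_d(r)$ for every $r<R$.
\item[(ii)] $\sN_f(\sA_r)$ is a finitely generated $\sA_r$-module for every $r<R$.
\item[(iii)] $f$ has a minimal realization $(A,b,c)$ with $\|A\|_e\leq1/R$.
\end{enumerate}
In particular, $\sup\{r:f\in\sM_d(r)\}$ is the reciprocal of the least essential norm of a realization of $f$, and this least value is attained.
\end{thm}

The realization will act on an intersection of Hilbert spaces, one for each radius. Summing a sequence of norms in this way is a familiar device in interpolation theory; compare \cite{DFJP}.

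\begin{proof}
By Proposition \ref{prop:reduced} and (R1), (i) implies (ii). Conversely, let $Y$ be a finite row of generators of $\sN_f(\sA_r)$. Then $R_j^*Y=YE_j$ for matrices $E_j$ over $\sA_r$, so $Y=Y(0)(I-\sum E_jz_j)^{-1}$ and $f\in\sM_d(r)$. If (iii) holds and $r<R$, write $A$ as the sum of a finite-rank column and a column of norm at most $1/r$. Then \eqref{eq:wood} gives (i).

Assume (i). Choose $r_n$ increasing strictly to $R$, and reduced systems for $f$ over $\sA_{r_n}$, of sizes $k_n$ and with rows $y_n$. Let $\cE_n$ be the range of
\[ \pi_n:\bH_{r_n}^{k_n}\oplus\bH_{r_n}\longrightarrow\germ,\qquad\pi_n(v,\psi)=y_nv+\psi. \]
Each coefficient of $\pi_n(v,\psi)$ is a bounded functional of $(v,\psi)$, so $\ker\pi_n$ is closed. With the quotient norm $\|\cdot\|_{(n)}$, $\cE_n$ is a separable Hilbert space of power series. It contains $f$, and its coefficient functionals are bounded. It has three further properties.

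(a) \emph{The column $R^*$ is bounded on $\cE_n$, with essential norm at most $1/r_n$.} Indeed, $\pi_n$ is a coisometry onto $\cE_n$. By \eqref{eq:D}, $R_j^*=\pi_nD_j\pi_n^*$ on $\cE_n$, and $D$ is a finite-rank perturbation of a column of norm $1/r_n$.

(b) \emph{$\cE_{n+1}\subseteq\cE_n$, and the inclusion is compact.} By (R1), the entries of $y_{n+1}$ lie in $\sN_f(\sA_{r_n})$, so $y_{n+1}=y_nM+\lambda$ for a matrix $M$ and a row $\lambda$ over $\sA_{r_n}$. Thus $\pi_{n+1}(v,\psi)=\pi_n(Mv,\lambda v+\psi)$. The map $(v,\psi)\mapsto(Mv,\lambda v+\psi)$ is compact, because $\bH_{r_{n+1}}\to\bH_{r_n}$ is.

(c) \emph{With $\theta_n:=r_n^{-2}+1/n$, there is a constant $C_n\geq0$ such that}
\[ \|R^*x\|_{(n)}^2\leq\theta_n\|x\|_{(n)}^2+C_n\|x\|_{(1)}^2,\qquad x\in\cE_n. \]
Otherwise there are unit vectors $x_i\in\cE_n$ with $\|R^*x_i\|_{(n)}^2>\theta_n+i\|x_i\|_{(1)}^2$. Then $x_i\to0$ in $\cE_1$. Since the inclusion $\cE_n\to\cE_1$ is bounded and injective, $x_i\to0$ weakly in $\cE_n$. This contradicts (a).

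Choose $\epsilon_n>0$ so that $\sum\epsilon_n(C_n+\|f\|_{(n)}^2)<\infty$, and set
\[ \cH:=\Big\{x\in\bigcap_n\cE_n:\ \|x\|^2:=\sum_n\epsilon_n\|x\|_{(n)}^2<\infty\Big\}. \]
This is a separable Hilbert space containing $f$. By (c), for some constant $C$,
\[ \|R^*x\|^2\leq\sum_n\epsilon_n\theta_n\|x\|_{(n)}^2+C\|x\|_{(1)}^2. \]
So $A:=R^*|_\cH$ is bounded. If unit vectors $x_i$ tend weakly to $0$ in $\cH$, then $\|x_i\|_{(n)}\to0$ for each $n$, by (b). As $(\theta_n)$ decreases, $\limsup_i\|Ax_i\|^2\leq\theta_N$ for every $N$. Hence $\|A\|_e\leq1/R$. If $b\in\cH$ represents evaluation at $0$, then $f\sim(A,b,f)$. A compression of this realization is minimal.
\end{proof}

\subsection{The skew field of global meromorphic NC functions}

To treat functions that are singular at $0$, we compare the singularities of a realization with those of a system. The following lemma counts multiplicities; it is modelled on the comparison of two compact realizations in \cite[Theorem 5.6]{AMS1}.

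\begin{lem}\label{lem:mult}
Let $(A,b,c)$ be a minimal compact realization of $f$, and let $(Q,g,h,\vp)$ be a regular system for $f$ over $\sA_r$. If $\|X\|<r$, then
\[ \dim\ker L_A(X)\leq\dim\ker Q(X). \]
If $Q(X)$ is invertible, then so is $L_A(X)$, and the realization and the system have the same value at $X$.
\end{lem}

\begin{proof}
For words $\alpha,\beta$, formula \eqref{eq:D} and its mirror image show that
\[ \sum_\om\hat f_{\alpha\om\beta}z^\om=\vp_{\alpha,\beta}+h_\alpha Q^{-1}g_\beta \]
over $\sA_r$, where $h_\alpha$ depends only on $\alpha$ and $g_\beta$ only on $\beta$. Put $T:=X\otimes A$. For small $t\in\C$,
\begin{equation}\label{eq:twosided}
(I\otimes b^*A^\alpha)(I-tT)^{-1}(I\otimes A^\beta c)=\vp_{\alpha,\beta}(tX)+h_\alpha(tX)Q(tX)^{-1}g_\beta(tX).
\end{equation}
Both sides are meromorphic in a disk centred at $0$ and containing $1$, so they agree there.

Let $E$ be the Riesz idempotent of the compact operator $T$ at $1$, and let $T_1$ be the restriction of $T$ to its range, of dimension $m<\infty$. Then $(I-tT)^{-1}-(I-tT_1)^{-1}E$ is analytic near $t=1$. By minimality, finitely many vectors $E(\xi\otimes A^\beta c)$ span the range of $E$, and finitely many of the maps $I\otimes b^*A^\alpha$ separate its points. Taking linear combinations of the identities \eqref{eq:twosided}, we obtain
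\[ (I-tT_1)^{-1}=\Phi(t)+H(t)Q(tX)^{-1}G(t) \]
with $\Phi,H,G$ analytic near $1$.

Let $\mathcal O$ be the principal ideal domain of analytic germs at $t=1$, and let $N$ be the size of $Q(X)$. The last identity exhibits $(I-tT_1)^{-1}\mathcal O^m/\mathcal O^m$ as a quotient of a submodule of $Q(tX)^{-1}\mathcal O^N/\mathcal O^N$. By the Smith normal form, the least numbers of generators of these two modules are $\dim\ker(I-T_1)=\dim\ker L_A(X)$ and $\dim\ker Q(X)$. Over a principal ideal domain, passing to a submodule or a quotient does not increase this number. This proves the inequality. The last assertion follows from the Fredholm alternative and \eqref{eq:twosided} with $\alpha=\beta=\emptyset$.
\end{proof}

\begin{thm}\label{thm:field}
For every $d$, $\sM_0^\sC=\bigcap_{0<r<\infty}\sM_d(r)$.
\end{thm}

\begin{proof}
Theorem \ref{thm:ess} shows that the intersection contains $\sM_0^\sC$. Conversely, let $f$ have a system $S_n=(Q_n,g_n,h_n,\vp_n)$ over $\sO_d(n)$ for each integer $n\geq1$. We move the origin to a matrix point, in the spirit of matrix-centre realizations \cite{AMS1,KMT}.

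Choose a level $m$ on which $\det Q_1$ does not vanish identically. Let $Z_j=(z_j^{ik})_{i,k=1}^m$ be matrices of $dm^2$ new NC variables. There is a constant $M=M(d,m)\geq1$ with the following property: if $Y$ has level $m$, $\psi\in\sO_d(n)$ and $M(\|Y\|+r)<n$, then the entries of $\psi(Y+Z)$ belong to the algebra $\sA_r$ in the new variables. To see this, substitute in the Banach algebra $\sA_r^{m\times m}$ and use $\sum_{|\om|=\ell}|\hat\psi_\om|\leq d^{\ell/2}a_\ell(\psi)$.

Put $r_n:=n/(2M)$. Fix $Y$ with $Q_1(Y)$ invertible, and so small that $M\|Y\|<1/2$ and that the scalar point $Z=-Y$ of $\C^{dm^2}$ has norm less than $r_1$. Each $Q_n$ is invertible on a dense subset of the unit ball on some level divisible by $m$, so $Q_n(Y+Z)$ is full. Hence the $(1,1)$ entry of
\[ \vp_n(Y+Z)+h_n(Y+Z)\,Q_n(Y+Z)^{-1}g_n(Y+Z) \]
is an element of $\sM_{dm^2}(r_n)$. By the identity theorem, $S_n$ and $S_1$ have the same values at all points of the unit ball where both are defined. This element, $\tilde f$, is therefore independent of $n$. Its system for $n=1$ is regular, so $\tilde f$ is an analytic germ. By Theorem \ref{thm:ess}, it has a minimal compact realization $(A,b,c)$.

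Let $X$ be a small $d$-tuple with $Q_1(X)$ invertible, and let $Z(X)$ be the point with coordinates $\delta_{ik}X_j-Y_j^{ik}I$. Then $\|Z(X)\|<r_1$, and $Y+Z(X)$ is the direct sum of $m$ copies of $X$. By Lemma \ref{lem:mult}, $L_A(Z(X))$ is invertible and
\[ f(X)=(I\otimes b^*)L_A(Z(X))^{-1}(I\otimes c). \]
Here $L_A(Z(X))=I-I\otimes A_0'-\sum X_j\otimes A_j'$ for fixed compact operators $A_0',\dots,A_d'$. Write $A_0'=K+BC$, where $\|K\|<1$ and $BC$ factors through some $\C^k$. Put $G:=(I-K-\sum z_jA_j')^{-1}$. Every series $\xi^*G\eta$ is realized by the compact tuple $((I-K)^{-1}A_j')_j$. By the Woodbury identity, $I-CGB$ is invertible at each of the points $X$ above, and
\[ f=b^*Gc+b^*GB(I-CGB)^{-1}CGc \]
holds at these points. It therefore holds in $\mgerm$, and $f\in\sM_0^\sC$.
\end{proof}

\section{The NC Poincar\'e problem}\label{sec:poincare}

For $f\in\germ$, let $\kappa(f)$ be the least rank of $F$ over all realizations $f\sim(N+F,b,c)$ with $N$ compact and quasinilpotent. It is infinite if no such $F$ has finite rank.

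\begin{thm}\label{thm:poincare}
For every $f\in\germ$,
\[ \mu(f)\leq\kappa(f)\leq2\mu(f), \]
and $f\in\sM_d$ if and only if these numbers are finite. In that case $f$ has a regular system of size $2\mu(f)$ over $\sO_d$.
\end{thm}

We will glue systems on larger and larger balls by the classical exhaustion method of Mittag-Leffler and Cartan. This requires a uniqueness lemma and an approximation lemma. The first is an analogue of the strict system equivalence of Rosenbrock and Fuhrmann \cite{Fuh}. Call two systems of the same size $n$ \emph{equivalent over $\sA$} if
\begin{equation}\label{eq:equiv}
\begin{pmatrix}U&0\\\lambda&1\end{pmatrix}S'=S\begin{pmatrix}V&x\\0&1\end{pmatrix},\qquad U,V\in\GL_n(\sA),\quad\lambda\in\sA^{1\times n},\quad x\in\sA^n.
\end{equation}
This is an equivalence relation. It preserves regularity and the function represented.

\begin{lem}\label{lem:equiv}
Two reduced systems of size $k$ for $f$ over $\sA_r$ become equivalent over $\sA_r$ when enlarged to size $2k$.
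\end{lem}

\begin{proof}
Let $y,y'$ be the rows of the two systems. By (R1), $y'\equiv yM$ and $y\equiv y'M'$ modulo rows over $\sA_r$, for some $M,M'\in\sA_r^{k\times k}$. As in Whitehead's lemma, put
\[ U:=\begin{pmatrix}I&M\\0&I\end{pmatrix}\begin{pmatrix}I&0\\-M'&I\end{pmatrix}\begin{pmatrix}0&I\\I&0\end{pmatrix}. \]
Modulo $\sA_r$, the three factors carry $(y,0)$ in turn to $(y,y')$, $(0,y')$ and $(y',0)$.

Let $(Q,g,h,\vp)$ and $(Q',g',h',\vp')$ now denote the enlarged systems. Their rows are $Y=(y,0)$ and $Y'=(y',0)$, and they still satisfy (R2). We have $Y'=YU+\lambda$ with $\lambda$ over $\sA_r$. By (R2), $UQ'\sA_r^{2k}=Q\sA_r^{2k}$, so $UQ'=QV$ with $V\in\GL_{2k}(\sA_r)$. Then $h'=Y'Q'=hV+\lambda Q'$. Moreover,
\[ Y(Ug'-g)=\vp-\vp'-\lambda g'\in\sA_r. \]
By (R2) again, $Ug'=g+Qx$ with $x\in\sA_r^{2k}$, and then $hx=\vp-\vp'-\lambda g'$. These four identities are the blocks of \eqref{eq:equiv}.
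\end{proof}

\begin{lem}\label{lem:runge}
Every $U\in\GL_n(\sA_r)$ is a limit in $\sA_r^{n\times n}$ of elements of $\GL_n(\sO_d)$ with constant term $U(0)$.
\end{lem}

\begin{proof}
The path $t\mapsto U(0)^{-1}U(tz)$, $0\leq t\leq1$, is continuous in $\GL_n(\sA_r)$, starts at $I$, and consists of matrices with constant term $I$. Subdividing it gives $U=U(0)\exp(P_1)\cdots\exp(P_\ell)$, with $P_i\in\sA_r^{n\times n}$ and $P_i(0)=0$. Replace each $P_i$ by its partial sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
If $f\in\sM_d$, then clearly $\mu(f)<\infty$. Formula \eqref{eq:wood} gives $\mu(f)\leq\kappa(f)$. So suppose that $k:=\mu(f)<\infty$.

By Proposition \ref{prop:reduced}, $f$ has a reduced system of size $k$ over $\sA_n$ for each integer $n\geq1$. Let $S_n$ be its enlargement to size $2k$. A reduced system over $\sA_{n+1}$ is also reduced over $\sA_n$. By Lemma \ref{lem:equiv}, $S_n$ and $S_{n+1}$ are equivalent over $\sA_n$.

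We construct systems $S_n'=\Lambda_nS_n\Gamma_n$, where $\Lambda_n$ and $\Gamma_n$ have the two triangular forms in \eqref{eq:equiv} over $\sO_d$. Start with $S_1'=S_1$. Given $S_n'$, we can write $S_n'=\Lambda S_{n+1}\Gamma$ with $\Lambda,\Gamma$ of these forms over $\sA_n$. Approximate the diagonal blocks of $\Lambda$ and $\Gamma$ by Lemma \ref{lem:runge}, and their off-diagonal blocks by partial sums. This produces $S_{n+1}'$ with
\[ S_{n+1}'(0)=S_n'(0)\qquad\text{and}\qquad|S_{n+1}'-S_n'|_n\leq2^{-n}\ \text{ entrywise}. \]
For each $r$, the tail of $(S_n')$ converges in $\sA_r$. The limit $S=(Q,g,h,\vp)$ is a regular system of size $2k$ over $\sO_d$. Each coefficient of $\vp+hQ^{-1}g$ is a polynomial in the entries of $Q(0)^{-1}$ and finitely many coefficients of $S$. Since every $S_n'$ represents $f$, so does $S$. In particular $f\in\sM_d$.

Finally, choose positive $t_m$ decreasing to $0$ such that $a_m(\psi)\leq t_m^m$ for $m\geq1$ and every entry $\psi$ of $S$. Let $\mathcal K$ be the Hilbert space of series with
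\[ \|\psi\|^2:=\sum_{m\geq0}\frac{a_m(\psi)^2}{4^m(t_1\cdots t_m)^2}<\infty. \]
It contains the entries of $S$. On $\mathcal K$, the column $R^*$ maps degree $m$ to degree $m-1$ with norm $2t_m$, so it is compact and quasinilpotent. The tuple $D$ of \eqref{eq:D} acts on $\mathcal K^{2k}\oplus\mathcal K$ and differs from $R^*$ by an operator of rank at most $2k$. It realizes $f=\pi(g,\vp)$. Hence $\kappa(f)\leq2k$.
\end{proof}

In one variable a meromorphic function always has a denominator of size at most one. In several NC variables, Lemma \ref{lem:mult} forces large denominators.

\begin{example}\label{eg:poincare}
Let $d\geq2$ and
\[ f:=\sum_{n=1}^\infty\sum_{i=1}^n4^{-n}\Big(1-2^{-n}\big(z_1+\tfrac inz_2\big)\Big)^{-1}. \]
On a Hilbert space with orthonormal basis $\{e_{n,i}:1\leq i\leq n\}$, put
\[ A_1e_{n,i}=2^{-n}e_{n,i},\qquad A_2e_{n,i}=2^{-n}\tfrac in\,e_{n,i},\qquad b=c=\sum_{n,i}2^{-n}e_{n,i}, \]
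and $A_j=0$ for $j>2$. Then $f\sim(A,b,c)$, and $A\in\sT_p$ for every $p>0$. The joint eigenvalues of the commuting self-adjoint operators $A_1,A_2$ are distinct and isolated. The projection onto each $e_{n,i}$ is therefore a norm limit of polynomials in $A$, and the realization is minimal.

At the scalar point $X=(2^n,0,\dots,0)$, the kernel of $L_A(X)$ has dimension $n$. By Lemmas \ref{lem:fatou} and \ref{lem:mult}, $\mu_r(f)\geq n$ whenever $r>2^n$. Hence $\mu(f)=\infty$ and $f\notin\sM_d$. Thus $\sM_d\subsetneq\sM_0^\sC$, and $\sM_d$ contains none of the fields $\sM_0^{\sT_p}$.

The same argument at $X=(1,0,\dots,0)$ shows that $\sum_{i=1}^k(1-z_1-iz_2)^{-1}$ has $\mu=\kappa=k$. So every finite value occurs as well.
\end{example}

\section{Schatten class realizations of entire NC functions}\label{sec:schatten}

For an entire $f$, let $M_f(r):=\sup_{\|X\|\leq r}\|f(X)\|$, where $X$ ranges over all levels.

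\begin{thm}\label{thm:schatten}
Let $0<p<\infty$, and let $a_m\geq0$ satisfy $a_m^{1/m}\to0$. Consider the entire NC functions $f$ with $a_m(f)=a_m$ for all $m$.
\begin{enumerate}
\item[(i)] Some such $f$ has a realization in $\sT_p$ if and only if
\begin{equation}\label{eq:nec}
\sum_{n\geq1}\sup_{m\geq n}a_m^{p/m}<\infty.
\end{equation}
\item[(ii)] Every such $f$ has a realization in $\sT_p$ if and only if
\begin{equation}\label{eq:suff}
\sum_{n\geq1}\sup_{m\geq n}d^{m/4}a_m^{p/m}<\infty.
\end{equation}
\item[(iii)] An entire $f$ with a realization in $\sT_p$ has a minimal quasinilpotent realization in $\sT_p$, and it satisfies
\[ \int_1^\infty\frac{\log^+M_f(r)}{r^{p+1}}\,dr<\infty. \]
In particular, $\log^+M_f(r)=o(r^p)$.
\end{enumerate}
\end{thm}

For example, take $a_m=\exp(-m^{3/2})$. For $d\geq2$, the proof of (ii) gives an entire function of order zero that has no realization in any Schatten class. We prove the theorem after three preliminary results.

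\subsection{A resolvent estimate}

Resolvent bounds for a single quasinilpotent operator in terms of its singular values go back to Carleman; see \cite{GB} and its references. Applied to $X\otimes A$, they give exponents that grow with the level of $X$. The following bound does not depend on the level. Its qualitative part is close to results of Shulman and Turovskii \cite{ST}, and the partition in its proof is Ringrose's \cite{Ring}.

\begin{prop}\label{prop:carleman}
Let $(A,b,c)$ be a minimal compact realization of an entire NC function, and put $\Psi(r):=\sum_j\log^+(2e\,r\,s_j(A))$. Then $L_A(X)$ is invertible for every $X$, and
\begin{equation}\label{eq:carleman}
\|L_A(X)^{-1}\|\leq4\exp(4\Psi(r))\qquad\text{for }\|X\|\leq r.
\end{equation}
Consequently, for all $m\geq0$, $r>0$ and unit vectors $x$,
\begin{equation}\label{eq:words}
\Big(\sum_{|\om|=m}\|A^\om x\|^2\Big)^{1/2}\leq4r^{-m}\exp(4\Psi(r)),
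\end{equation}
and $A$ is quasinilpotent.
\end{prop}

\begin{proof}
Let $f\sim(A,b,c)$, and let $T=q(A)$ for a free polynomial $q$ with $q(0)=0$. If $C$ is the sum of the moduli of the coefficients of $q$, then
\[ |b^*A^\alpha T^nA^\beta c|\leq C^n\sup_{|\om|\geq n}|\hat f_\om|. \]
So $b^*A^\alpha(I-tT)^{-1}A^\beta c$ extends to an entire function of $t$. If $E$ is the Riesz idempotent of $T$ at a non-zero point, it follows that $b^*A^\alpha EA^\beta c=0$ for all $\alpha,\beta$. By minimality $E=0$. Thus every such $T$ is quasinilpotent.

Take a maximal chain of projections onto $A$-invariant subspaces. An \emph{interval} is a difference $P-P'$ of members $P'<P$ of the chain. For projections $E,E'$, write $E'AE$ for the column $(E'A_jE)_j$.

Suppose that $E=P-P'$ and that no member of the chain lies strictly between $P'$ and $P$. We claim that $EAE=0$. By maximality, the compression to $E\cH$ of the unital algebra generated by $A$ has no non-trivial closed invariant subspace. Lomonosov's lemma \cite{Lom} states that, for such an algebra and any compact $K\neq0$, some $SK$ with $S$ in the algebra has the eigenvalue $1$. For $K=EA_jE$, the operator $SK$ is a compression of some $q(A)$ with $q(0)=0$ to a semi-invariant subspace, so it is quasinilpotent. This proves the claim.

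Call an interval $E$ \emph{small} if $\|EAE\|\leq1/(2r)$. Each $P\neq0$ in the chain has either an immediate predecessor or smaller members converging strongly to it. By the claim in the first case, and by compactness of $A$ in the second, some $P-P'$ is small. Likewise, each $P\neq I$ has some $P''>P$ with $P''-P$ small. Apply these two facts to the supremum of those members of the chain that are finite sums of consecutive small intervals. They show that this supremum is itself such a sum, and that it equals $I$. Hence
\[ I=E_1+\dots+E_N \]
for consecutive small intervals $E_i$, with $E_iAE_k=0$ for $i>k$. Choose $N$ as small as possible.

We use the following inequality. Let $F_1,\dots,F_\ell$ and $F_1',\dots,F_\ell'$ be two families of mutually orthogonal projections with $F_s'AF_t=0$ for $s>t$. Then
\begin{equation}\label{eq:triang}
\prod_{t=1}^\ell\|F_t'AF_t\|\leq s_1(A)\cdots s_\ell(A).
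\end{equation}
Indeed, we may assume that no factor vanishes, and choose unit vectors $\xi_t\in F_t\cH$ and $\eta_t\in(F_t'\cH)^d$ with $\eta_t^*A\xi_t=\|F_t'AF_t\|$. The matrix $(\eta_s^*A\xi_t)$ is triangular, and its singular values are at most those of $A$. Taking its determinant gives \eqref{eq:triang}.

Put $\ell=\lfloor N/2\rfloor$. By the choice of $N$, none of the intervals $E_{2t-1}+E_{2t}$, $t\leq\ell$, is small. So \eqref{eq:triang} gives
\[ e^\ell\leq\prod_{j\leq\ell}2e\,r\,s_j(A)\leq\exp\Psi(r),\qquad\text{and hence}\qquad N\leq2\Psi(r)+1. \]

Now let $\|X\|\leq r$, and let $T_{ik}:=X\otimes(E_iAE_k)$ be the blocks of $X\otimes A$. This block matrix is upper triangular, and $\|T_{ii}\|\leq1/2$. So $L_A(X)$ is invertible, and
\[ L_A(X)^{-1}=\sum_{i_0<\dots<i_n}(I-T_{i_0i_0})^{-1}T_{i_0i_1}(I-T_{i_1i_1})^{-1}\cdots T_{i_{n-1}i_n}(I-T_{i_ni_n})^{-1}, \]
where each inverse is taken on the corresponding block. There are fewer than $2^N$ terms, and the term shown has norm at most
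\[ 2\prod_{t=1}^n2r\,\|E_{i_{t-1}}AE_{i_t}\|. \]
If $s>t$ have the same parity, then $i_{s-1}>i_t$, so $E_{i_{s-1}}AE_{i_t}=0$. Thus \eqref{eq:triang} applies separately to the factors with $t$ odd and to those with $t$ even. Each of these two products is at most $\exp\Psi(r)$. Therefore
\[ \|L_A(X)^{-1}\|\leq2^{N+1}\exp(2\Psi(r))\leq4\exp(4\Psi(r)). \]

For \eqref{eq:words}, let $X_j$ be left multiplication by $rz_j$ on $\bH_1$, compressed to the polynomials of degree at most $m$. Then $\|X\|\leq r$ and
\[ L_A(X)^{-1}(1\otimes x)=\sum_{|\om|\leq m}r^{|\om|}z^\om\otimes A^\om x. \]
Now apply \eqref{eq:carleman}. Since $r$ is arbitrary, \eqref{eq:words} implies that $A$ is quasinilpotent.
\end{proof}

The passage from growth to coefficients is classical, and we include the short argument.

\begin{lem}\label{lem:coeff}
Let $\Psi\geq0$ be continuous and non-decreasing on $[1,\infty)$, with $\int_1^\infty\Psi(r)r^{-p-1}dr<\infty$. If $a_m\leq Cr^{-m}\exp(C\Psi(r))$ for all $m$ and all $r\geq1$, then \eqref{eq:nec} holds.
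\end{lem}

\begin{proof}
After adding $\log r$, we may assume that $\Psi$ is strictly increasing and unbounded. For large $m$, define $r_m$ by $\Psi(r_m)=m$. Then $(r_m)$ increases and $a_m^{1/m}\leq C'/r_m$. Moreover,
\[ \sum_mr_m^{-p}=p\int_1^\infty\#\{m:r_m\leq r\}\,r^{-p-1}dr\leq p\int_1^\infty\Psi(r)r^{-p-1}dr<\infty.\qedhere \]
\end{proof}

\subsection{Construction of realizations}

The construction in \cite[Theorem 4.5]{AMS1} uses a separate block for every word. We instead let all words share two weighted trees, passing from one tree to the other at the middle letter.

\begin{prop}\label{prop:construct}
If $a_m=a_m(f)$ satisfies \eqref{eq:suff}, then $f$ has a realization in $\sT_p$.
\end{prop}

\begin{proof}
The sequence $\tau_n:=2^{-n}+\sup_{m\geq n}d^{m/4}a_m^{p/m}$ is positive, decreasing and summable. Put $w_n:=(d^{1-n}\tau_n)^{1/p}$, $W_n:=w_1\cdots w_n$ and $W_0:=1$. Then
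\begin{equation}\label{eq:weights}
\big(W_{\lfloor m/2\rfloor}W_{\lceil m/2\rceil}\big)^p\geq d^{-m^2/4}\tau_m^m\geq a_m^p,\qquad m\geq1.
\end{equation}
Let $\cH$ have an orthonormal basis $\{e_\om\}\cup\{e_\om'\}$, indexed by two copies of the set of words. Define
\[ A_je_\beta:=w_{|\beta|+1}e_{j\beta}+\sum_{|\alpha|-|\beta|\in\{0,1\}}\frac{\hat f_{\alpha j\beta}}{W_{|\alpha|}W_{|\beta|}}\,e_\alpha',\qquad A_je_{\alpha i}':=\delta_{ij}w_{|\alpha|+1}e_\alpha',\qquad A_je_\emptyset':=0. \]
Take $c:=e_\emptyset$ and $b:=e_\emptyset'+\overline{f(0)}\,e_\emptyset$. Every non-empty word has exactly one factorization $\om=\alpha j\beta$ with $|\alpha|-|\beta|\in\{0,1\}$. It follows that $b^*A^\om c=\hat f_\om$ for all $\om$.

Each $A_j$ is the sum of four operators: two weighted shifts, and the two parts of the sum over $\alpha$. Consider the block of that sum with $|\beta|=k$, $|\alpha|=k'$ and $m=k+k'+1$. By \eqref{eq:weights}, its Hilbert--Schmidt norm is at most $a_m/(W_{k'}W_k)\leq w_{k+1}$. Thus each of the four operators is an orthogonal direct sum, over $k\geq0$, of blocks of rank at most $d^k$ and norm at most $w_{k+1}$. Since $\sum_kd^kw_{k+1}^p=\sum_k\tau_{k+1}<\infty$, we have $A\in\sT_p$.
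\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schatten}]
Suppose that an entire $f$ has a realization in $\sT_p$. Compress it to a minimal one and apply Proposition \ref{prop:carleman}. We have
\[ \int_0^\infty\Psi(r)r^{-p-1}dr=p^{-2}(2e)^p\sum_js_j(A)^p<\infty. \]
Together with \eqref{eq:carleman}, this gives (iii); the last assertion of (iii) holds because $M_f$ is non-decreasing. Together with \eqref{eq:words} and Lemma \ref{lem:coeff}, it gives \eqref{eq:nec}.

Conversely, if \eqref{eq:nec} holds, then Proposition \ref{prop:construct} with $d=1$ realizes $\sum a_mz_1^m$ in $\sT_p$. This proves (i), and also (ii) for $d=1$. The sufficiency in (ii) is Proposition \ref{prop:construct}.

For the necessity in (ii), let $d\geq2$. There are $d^{\lceil m/2\rceil}$ palindromes of length $m$. Let $f$ have the coefficient $\lambda_m:=a_md^{-\lceil m/2\rceil/2}$ at each of them, and $0$ at all other words. Then $a_m(f)=a_m$. Suppose that $f\sim(A,b,c)$ with $A\in\sT_p$.

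Let $\sigma_j$ be the larger of the $j$th singular values of the column $A$ and of the row $(A_1,\dots,A_d)$. Put $\gamma(N):=(\sigma_1\cdots\sigma_N)^{1/N}$. Carleman's inequality says that the successive geometric means of a non-negative summable sequence are summable. So the non-increasing sequence $\gamma(N)^p$ is summable, and by Cauchy condensation, so is
\[ \eta_\ell:=d^\ell\gamma(d^\ell)^p+2^{-\ell},\qquad\ell\geq1. \]
Let $G_k$ be the geometric mean of the $k$ largest $\eta_\ell$. Then $(G_k)$ is non-increasing and summable, $G_k\geq2^{-k}$, and
\begin{equation}\label{eq:gm}
\prod_{\ell=1}^k\gamma(d^\ell)^p\leq d^{-k(k+1)/2}G_k^k.
\end{equation}

Let $C_k,O_k:\C^{d^k}\to\cH$ have the columns $A^\beta c$ and $(A^\alpha)^*b$, for words of length $k$. Write $\vol C:=\det(C^*C)^{1/2}$. Since $C_k=(A_1,\dots,A_d)(I_d\otimes C_{k-1})$, we have $\vol C_k\leq\gamma(d^k)^{d^k}(\vol C_{k-1})^d$. By induction,
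\[ (\vol C_k)^{1/d^k}\leq\|c\|\prod_{\ell=1}^k\gamma(d^\ell). \]
The same bound holds for $O_k$, with $b$ in place of $c$.

If $m=2k$, then $O_k^*C_k$ is $\lambda_m$ times a permutation matrix. If $m=2k+1$, the same is true of $O_k^*A_1C_k$. Taking determinants and using \eqref{eq:gm}, we get
\[ \lambda_m^p\leq C\,d^{-k(k+1)}G_k^{2k},\qquad k=\lfloor m/2\rfloor\geq1, \]
with $C$ independent of $m$. Now $k(k+1)\geq(m^2-1)/4$, and $G_k^{2k/m}\leq2G_k$ because $G_k\geq2^{-k}$. Hence $d^{m/4}a_m^{p/m}\leq C'G_{\lfloor m/2\rfloor}$ for $m\geq2$, which implies \eqref{eq:suff}.
\end{proof}

\subsection{Meromorphic functions of one variable}

Let $T(r,f)$ denote the Nevanlinna characteristic. Upper bounds for the characteristic of a resolvent in terms of singular values were developed by O.~Nevanlinna \cite{Nev}, and the first inclusion below is in that tradition.

\begin{cor}\label{cor:onevar}
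For $d=1$ and $0<p<\infty$, the field $\sM_0^{\sT_p}$ consists exactly of the meromorphic functions on $\C$ with
\begin{equation}\label{eq:conv}
\int_1^\infty T(r,f)\,r^{-p-1}dr<\infty.
\end{equation}
\end{cor}

\begin{proof}
The functions satisfying \eqref{eq:conv} form a field containing $z$. Let $0\neq f\sim(A,b,c)$ with $A\in\sT_p$, and put $\psi:=zf$. For $|\zeta|=1$,
\[ (1-\bar\zeta\psi)^{-1}=1+\bar\zeta z\,b^*\big(I-z(A+\bar\zeta cb^*)\big)^{-1}c. \]
So the solutions $z_\nu$ of $\psi=\zeta$, counted with multiplicity, are among the reciprocals of the eigenvalues of $A+\bar\zeta cb^*$, counted with algebraic multiplicity. Weyl's inequality \cite{Weyl} bounds the sum of the $p$th powers of the moduli of these eigenvalues by $\sum s_j(A+\bar\zeta cb^*)^p$. Hence the counting function $N(r,\zeta)$ of the $z_\nu$ satisfies
\[ \int_0^\infty N(r,\zeta)r^{-p-1}dr=p^{-2}\sum_\nu|z_\nu|^{-p}\leq C, \]
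with $C$ independent of $\zeta$. Since $\psi(0)=0$, Cartan's identity \cite[Chapter 1]{Hay} says that $T(r,\psi)$ is the mean of $N(r,\zeta)$ over the unit circle. So $\psi$, and therefore $f$, satisfies \eqref{eq:conv}.

Conversely, let a non-constant $f$ satisfy \eqref{eq:conv}. By a theorem of Miles \cite{Miles}, $f=g/h$ with $g,h$ entire and $T(r,g),T(r,h)\leq C_1T(C_2r,f)$ for large $r$, where $C_1,C_2$ are constants. We also have $\log^+\max_{|z|=r}|g|\leq3T(2r,g)$, and likewise for $h$ \cite[Chapter 1]{Hay}. By Cauchy's estimates and Lemma \ref{lem:coeff}, the coefficients of $g$ and $h$ satisfy \eqref{eq:nec}. Proposition \ref{prop:construct} now gives $g,h\in\sM_0^{\sT_p}$.
\end{proof}

It was suggested in \cite{AMS1} that, for $d=1$, the field $\sM_0^{\sT_p}$ might be the one generated by all entire functions of order at most $p$. The corollary shows that it is generated by the smaller class satisfying \eqref{eq:conv}. For instance, $e^z\notin\sM_0^{\sT_1}$. More generally, $\sum_{m\geq1}m^{-m/p}z^m$ has order $p$ and violates \eqref{eq:nec}, so it lies outside $\sM_0^{\sT_p}$. For $d\geq2$, Example \ref{eg:poincare} shows that $\sM_0^{\sT_p}$ is not generated by any family of entire functions.

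\begin{thebibliography}{99}

\bibitem{AMS1} M.~L. Augat, R.~T.~W. Martin, and E.~Shamovich. Operator realizations of non-commutative analytic functions. arXiv:2404.16675, 2024.

\bibitem{AMS2} M.~L. Augat, R.~T.~W. Martin, and E.~Shamovich. Rings of non-commutative functions and their fields of fractions. arXiv:2509.21270, 2025.

\bibitem{AMST} M.~L. Augat, R.~T.~W. Martin, E.~Shamovich, and M.~Tornes. Skew fields of non-commutative meromorphic functions affiliated to finite operator algebras. arXiv:2610.21004, 2026.

\bibitem{BR} J.~Berstel and C.~Reutenauer. \emph{Noncommutative rational series with applications}. Cambridge University Press, 2011.

\bibitem{Cohn} P.~M. Cohn. \emph{Free ideal rings and localization in general rings}. Cambridge University Press, 2006.

\bibitem{DP} K.~R. Davidson and D.~R. Pitts. Invariant subspaces and hyper-reflexivity for free semigroup algebras. \emph{Proc. London Math. Soc.}, 78:401--430, 1999.

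\bibitem{DFJP} W.~J. Davis, T.~Figiel, W.~B. Johnson, and A.~Pe{\l}czy\'nski. Factoring weakly compact operators. \emph{J. Funct. Anal.}, 17:311--327, 1974.

\bibitem{Fuh} P.~A. Fuhrmann. On strict system equivalence and similarity. \emph{Internat. J. Control}, 25:5--10, 1977.

\bibitem{GB} A.~Guven and O.~F. Bandtlow. Quantitative spectral perturbation theory for compact operators on a Hilbert space. arXiv:2005.13891, 2020.

\bibitem{Hay} W.~K. Hayman. \emph{Meromorphic functions}. Clarendon Press, 1964.

\bibitem{KMT} A.~Karoobi, R.~T.~W. Martin, and M.~Tornes. Operator realizations about a matrix-centre. arXiv:2509.08921, 2025.

\bibitem{KVV} I.~Klep, V.~Vinnikov, and J.~Vol\v{c}i\v{c}. Local theory of free noncommutative functions: germs, meromorphic functions, and Hermite interpolation. \emph{Trans. Amer. Math. Soc.}, 373:5587--5625, 2020.

\bibitem{Lom} V.~I. Lomonosov. Invariant subspaces for the family of operators which commute with a completely continuous operator. \emph{Funct. Anal. Appl.}, 7:213--214, 1973.

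\bibitem{Miles} J.~Miles. Quotient representations of meromorphic functions. \emph{J. Analyse Math.}, 25:371--388, 1972.

\bibitem{Nev} O.~Nevanlinna. \emph{Meromorphic functions and linear algebra}. Fields Institute Monographs 18, American Mathematical Society, 2003.

\bibitem{Pop89} G.~Popescu. Characteristic functions for infinite sequences of noncommuting operators. \emph{J. Operator Theory}, 22:51--71, 1989.

\bibitem{Pop06} G.~Popescu. Free holomorphic functions on the unit ball of $B(\mathcal H)^n$. \emph{J. Funct. Anal.}, 241:268--333, 2006.

\bibitem{Ring} J.~R. Ringrose. Super-diagonal forms for compact linear operators. \emph{Proc. London Math. Soc.}, 12:367--384, 1962.

\bibitem{ST} V.~S. Shulman and Yu.~V. Turovskii. Joint spectral radius, operator semigroups, and a problem of W.~Wojty\'nski. \emph{J. Funct. Anal.}, 177:383--441, 2000.

\bibitem{Weyl} H.~Weyl. Inequalities between the two kinds of eigenvalues of a linear transformation. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 35:408--411, 1949.

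\end{thebibliography}

\end{document}
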